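\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tth}{\tilde{h}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Minimal surfaces in a hyperbolic Randers space]
{Minimal surfaces in a hyperbolic Randers space by a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Cui and Shen. The first is the formula for the
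Busemann-Hausdorff and Holmes-Thompson mean curvature of a hypersurface in a Randers space
whose navigation field is Killing; we obtain it by one integration by parts. The second is the
classification of the rotational BH-minimal surfaces of spherical and hyperbolic types in a
Randers domain of flag curvature $\mathbf{K}=-1$; we read it off from a conservation law,
without computing the normal field or the principal curvatures.
\end{abstract}

\maketitle

\section{Introduction}

A Randers metric is obtained from a Riemannian metric $\tth$ by translating its unit balls by a
vector field $\tW$. Bao, Robles and Shen \cite{BRS} used this description to classify the
Randers metrics of constant flag curvature. The mean curvature of a Finsler submanifold was
defined by Z. Shen \cite{Shen}, and minimal surfaces were then studied in flat Randers spaces
(see \cite{ST}) and in Randers spheres (see \cite{Cui}).

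The first Busemann-Hausdorff minimal surfaces in a negatively curved Randers space form are due
to Cui and Y.-B. Shen \cite{CS}. Their paper has two main results. One extends the hypersurface
formula of \cite{Cui} from Killing fields of constant length to all Killing fields
(\cite[Theorem 2.5]{CS}). The other classifies two types of rotational minimal surfaces
(\cite[Theorem 3.2]{CS}). Their proof, the only one known to us, expands the Euler-Lagrange
operator in local coordinates and reduces the outcome by eight tensor identities. It then
computes the normal field and the principal curvatures of the rotational surfaces, forms a
second order equation, and exhibits a first integral of that equation.

We prove both results without these computations. Split $\tW=W+wN$ into its tangent and normal
parts along the hypersurface. The Finsler volume element depends on the tangent plane only
through the function $w$. Differentiating the splitting along a variation gives the variation
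of $w$, and differentiating it along the hypersurface gives $\dv W$. The mean curvature formula
follows. It shows that an explicit multiple $\Phi W$ of $W$ is divergence free on every
BH-minimal hypersurface. On a rotational surface this statement is already the first integral,
and what remains is essentially a quadratic equation.

The ideas we use come from the theory of anisotropic surface energies. For energies
$\int\psi(\nu_3)$ in $\mathbb{R}^3$, where $\nu_3$ is the vertical component of the normal, the
quantity $\psi-\nu_3\psi'$ and the first integral for rotational surfaces occur in Koiso and
Palmer \cite{KP}, and a divergence form of the equation is used by Kuhns and Palmer \cite{KuP}.
The first variation of anisotropic energies in Riemannian manifolds is treated in \cite{LM}.
The conservation law is an instance of Noether's principle, like the flux formula of \cite{KKS}
and its weighted version in \cite{ES}. Our contribution is to carry this approach over to the
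setting of \cite{CS}. No result of these papers, or of \cite{CS}, is used in the proofs.

In Section 2, we compute the two volume forms and prove the mean curvature formula
(Theorem \ref{mean}) and the conservation law (Corollary \ref{law}). In Section 3, we classify
the rotational surfaces (Theorem \ref{class}).

\section{Mean curvature of hypersurfaces by the first variation}

Let $(\tM^{n+1},\tF)$ be a Randers manifold with \emph{navigation data} $(\tth,\tW)$. This
means that $\|\tW\|<1$ and that the unit ball of $\tF$ in each tangent space is
$\{y:\|y-\tW\|<1\}$. Here $\|\cdot\|$, $\la\,,\ra$ and $\tn$ are the norm, the inner product
and the Levi-Civita connection of $\tth$. All objects are smooth.

Let $f:M^n\to\tM$ be an immersion, and put $F=f^*\tF$ and $h=f^*\tth$. We work locally,
identify $TM$ with $df(TM)$, and choose an $\tth$-unit normal field $N$. The Riemannian mean
curvature $H$ is given by $nH=-\sum_i\la\tn_{e_i}N,e_i\ra$, where $\{e_i\}$ is an orthonormal
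frame of $(M,h)$. Write
\begin{equation}\label{split}
\tW=W+wN,\qquad W\in TM,\qquad \ms:=1-w^2 .
\end{equation}

By (\ref{split}), the unit ball of $F$ is the round ball $B=\{y\in T_xM:\|y-W\|^2<\ms\}$.
Its polar body is $B^*=\{\xi:\sqrt{\ms}\,\|\xi\|+\la\xi,W\ra<1\}$. Take $W=be_1$ and put
$\lambda=\ms-b^2=1-\|\tW\|^2$. Squaring shows that $B^*$ is the ellipsoid
\[
\lambda(\xi_1+b/\lambda)^2+\ms(\xi_2^2+\dots+\xi_n^2)<\ms/\lambda ,
\]
with semi-axes $\sqrt{\ms}/\lambda,\lambda^{-1/2},\dots,\lambda^{-1/2}$. The
Busemann-Hausdorff (BH) and Holmes-Thompson (HT) volume forms are by definition
$(\omega_n/\vol B)\,dV_h$ and $(\vol B^*/\omega_n)\,dV_h$, where $\omega_n$ is the volume of
the Euclidean unit ball. We thus recover the expressions of \cite{Cui}:
\begin{equation}\label{volume}
dV_F=\frac{\varrho(\ms)}{\chi}\,dV_h,\qquad
(\varrho,\chi)=
\begin{cases}
(\ms^{-n/2},\,1) & \text{(BH)},\\
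\big(\ms^{1/2},\,(1-\|\tW\|^2)^{(n+1)/2}\big) & \text{(HT)}.
\end{cases}
\end{equation}

The \emph{mean curvature form} $\cH_f$ (\cite{Shen}) is defined by
\begin{equation}\label{def}
\frac{d}{d\tau}\Big|_{\tau=0}\int_M dV_{f_\tau^*\tF}=\int_M\cH_f(\tX)\,dV_F
\end{equation}
for all compactly supported variations $f_\tau$ of $f$ with velocity $\tX$. Equivalently, as in
\cite{CS}, it is the Euler-Lagrange expression of the volume density divided by that density.
We call $f$ \emph{minimal} if $\cH_f=0$.

The \emph{volume ratio function} of \cite{Cui} is
$\Phi(\ms):=\varrho(\ms)+2(1-\ms)\varrho'(\ms)$. If we put $\psi(w):=\varrho(1-w^2)$, the
chain rule gives
\begin{equation}\label{psi}
\psi-w\psi'=\Phi(\ms),\qquad \psi''=2\Phi'(\ms).
\end{equation}
To treat both volume forms together, we absorb $\chi$ into the measure:
\[
d\mu:=\chi^{-1}dV_h,\qquad \dv_\mu Y:=\dv Y-Y(\log\chi),\qquad H_\mu:=nH+N(\log\chi).
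\]
Then $dV_F=\psi(w)\,d\mu$, and $\int_M Y(u)\,d\mu=-\int_M u\,\dv_\mu Y\,d\mu$ for every tangent
field $Y$ and every function $u$ of compact support.

\begin{lem}\label{three}
Suppose that $\tW$ is a Killing field. Let $f_\tau$ be a variation with velocity $uN$, and let
a dot denote the derivative at $\tau=0$. Then
\[
(d\mu)^{\displaystyle\cdot}=-uH_\mu\,d\mu,\qquad \dot w=-W(u),\qquad \dv_\mu W=wH_\mu .
\]
\end{lem}

\begin{proof}
The first identity follows from the usual variation of the Riemannian volume element,
$(dV_h)^{\displaystyle\cdot}=-nHu\,dV_h$, and from $\dot\chi=uN(\chi)$. For the other two we
use the Killing equation $\la\tn_Y\tW,Y\ra=0$.

Differentiate $\tW=W^i\pa_if_\tau+wN$ covariantly in $\tau$ and take the normal component.
Since $\tn_\tau\pa_if_\tau=\tn_{\pa_i}(uN)$ at $\tau=0$ and $N$ has unit length, we get
\[
0=u\la\tn_N\tW,N\ra=W(u)+\dot w .
\]
Next, differentiate (\ref{split}) along $M$ and take the trace:
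\[
0=\sum_i\la\tn_{e_i}\tW,e_i\ra=\dv W-nHw .
\]
Finally, $\chi$ is a function of $\|\tW\|^2$, and $\tW(\|\tW\|^2)=2\la\tn_{\tW}\tW,\tW\ra=0$.
Hence $-W(\log\chi)=wN(\log\chi)$. Adding this to $\dv W=nHw$ gives the third identity.
\end{proof}

\begin{thm}[{\cite[Theorem 2.5]{CS}}]\label{mean}
Let $f:M^n\to(\tM^{n+1},\tF)$ be a hypersurface of a Randers manifold whose navigation field
$\tW$ is Killing. For either volume form in (\ref{volume}) and every vector field $\tX$ along
$f$,
\[
\cH_f(\tX)=-\frac1\varrho\Big\{\big[nH+N(\log\chi)\big]\Phi(\ms)
-2\la df(\nabla w),\tW\ra\,\Phi'(\ms)\Big\}\la N,\tX\ra ,
\]
where $\nabla w$ is the $h$-gradient of $w$, so that $\la df(\nabla w),\tW\ra=W(w)$.
\end{thm}

\begin{proof}
Reparametrizations of $M$ preserve the volume, so $\cH_f$ vanishes on tangent vectors. For a
compactly supported variation with velocity $uN$, Lemma \ref{three} and an integration by parts
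give
\begin{align*}
\frac{d}{d\tau}\Big|_{\tau=0}\int_M\psi(w)\,d\mu
&=-\int_M\big[\psi'\,W(u)+\psi H_\mu u\big]d\mu
=\int_M\big[\dv_\mu(\psi'W)-\psi H_\mu\big]u\,d\mu\\
&=\int_M\big[\psi''\,W(w)-(\psi-w\psi')H_\mu\big]u\,d\mu .
\end{align*}
By (\ref{def}) this equals $\int_M\varrho\,\cH_f(N)\,u\,d\mu$. Since $u$ is arbitrary, the
formula follows from (\ref{psi}).
\end{proof}

\begin{cor}\label{law}
Under the same assumptions,
\[
\dv_\mu\big(\Phi(\ms)W\big)=-\varrho\,w\,\cH_f(N).
\]
Thus $\dv_\mu(\Phi(\ms)W)=0$ if $f$ is minimal, and the converse holds where $w\neq0$.
\end{cor}

\begin{proof}
Since $\dv_\mu W=wH_\mu$ and $W(\ms)=-2wW(w)$, the left side is $w\{H_\mu\Phi-2W(w)\Phi'\}$.
\end{proof}

\begin{rem}
The proofs apply unchanged to any smooth positive functions $\varrho(\ms)$ and
$\chi(\|\tW\|^2)$. Although we shall not need it, the same computation also works for any
codimension and any $\tW$. Write $\tW=W+Z$ with $Z$ normal, so that (\ref{volume}) holds with
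$\ms=1-\|Z\|^2$. For a normal velocity $V$, differentiating the splitting as above gives
$\dot\ms=2\la\tn_WV-\tn_V\tW,Z\ra$. One integration by parts then yields
\[
-\varrho\,\cH_f(V)=\varrho\big[\la n\vec H,V\ra+V(\log\chi)\big]
+2\varrho'\big[\la\tn_V\tW,Z\ra+\la\tn_WZ,V\ra\big]+2\dv_\mu(\varrho'W)\la Z,V\ra,
\]
where $\vec H$ is the Riemannian mean curvature vector. This is the invariant form of the
coordinate formula \cite[Theorem 2.1]{CS}.
\end{rem}

\section{Rotational BH-minimal surfaces by the conservation law}

Let $H^3=\{-(p^1)^2+(p^2)^2+(p^3)^2+(p^4)^2=-1,\ p^1>0\}$ carry the hyperbolic metric $\tth$
induced by the Lorentz space $L^4$. Fix $\e_1,\e_2\neq0$, and consider the Killing field and
the domain
\[
\tW=(\e_1p^2,\e_1p^1,-\e_2p^4,\e_2p^3),\qquad \Omega=\{p\in H^3:\|\tW\|<1\}.
\]
The data $(\tth,\tW)$ define a Randers metric $\tF$ on $\Omega$. Its flag curvature is $-1$ by
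\cite{BRS}; this fact plays no role below.

For the \emph{spherical type}, we put $(\delta,\e,\bar\e)=(1,\e_1,\e_2)$ and
\[
P(r,\phi,\theta)=\big(\sqrt{1+r^2}\cosh\phi,\ \sqrt{1+r^2}\sinh\phi,\ r\cos\theta,\
r\sin\theta\big),\qquad r\neq0 .
\]
For the \emph{hyperbolic type}, we put $(\delta,\e,\bar\e)=(-1,\e_2,\e_1)$ and
\[
P(r,\phi,\theta)=\big(r\cosh\theta,\ r\sinh\theta,\ \sqrt{r^2-1}\cos\phi,\
\sqrt{r^2-1}\sin\phi\big),\qquad r>1 .
\]
In both systems of coordinates,
\begin{equation}\label{coord}
\tth=\frac{dr^2}{\delta+r^2}+(\delta+r^2)\,d\phi^2+r^2d\theta^2,\qquad
\tW=\e\,\pa_\phi+\bar\e\,\pa_\theta .
\end{equation}

A \emph{rotational surface} of either type (\cite{dCD,CS}) is
\begin{equation}\label{surface}
X(t,\theta)=P(r(t),\phi(t),\theta),
\end{equation}
where $t$ is the arc length of the profile curve. The function $r$ is called $x_1$ in
\cite{CS}. Since $\|\tW\|$ depends only on $r$, each component of $X^{-1}(\Omega)$ is given by
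an open interval $I$ of values of $t$, and we work on one such interval. Translations of $\phi$
preserve (\ref{coord}), so we may assume that $\phi$ vanishes somewhere in $I$. Put
$s:=r'^2$ and $q:=(\delta+r^2)\phi'$. The arc length condition reads
\begin{equation}\label{unit}
s+q^2=\delta+r^2 .
\end{equation}

From (\ref{coord}) we have $\la\tW,X_t\ra=\e q$ and $\la\tW,X_\theta\ra=\bar\e r^2$. Therefore
\[
h=dt^2+r^2d\theta^2,\qquad W=\e q\,\pa_t+\bar\e\,\pa_\theta,\qquad
w^2=\|\tW\|^2-\|W\|^2=\e^2s .
\]
In particular $s<1/\e^2$. In the BH case with $n=2$ we have $\chi=1$ and $\varrho=1/\ms$, so
\[
\Phi=\frac{1-3\e^2s}{(1-\e^2s)^2},\qquad \dv(\Phi W)=\frac{\e}{r}\,(rq\Phi)' .
\]
By Corollary \ref{law}, a BH-minimal surface (\ref{surface}) satisfies
\begin{equation}\label{first}
rq\Phi=E
\end{equation}
for a constant $E$, its \emph{energy}. Conversely, (\ref{first}) implies minimality where
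$r'\neq0$. We now assume that $X$ is BH-minimal and solve (\ref{first}).

\medskip
\emph{The case $E=0$.} If $q\equiv0$, then $\phi\equiv0$, and $X$ lies in the totally geodesic
plane $p^2=0$ (spherical type) or $p^4=0$ (hyperbolic type). Otherwise, let $J$ be a component
of $\{q\neq0\}$. On $J$ we have $\Phi=0$, that is, $s=1/(3\e^2)$, and differentiating
(\ref{unit}) gives $qq'=rr'$. Both equations persist on the closure of $J$ in $I$. There
$rr'\neq0$, and so $q\neq0$. Hence $J=I$, and $r=\pm t/(\sqrt3\,\e)+c$ for a constant $c$.

\medskip
\emph{The case $E\neq0$.} Now $s$ never equals $1/(3\e^2)$. Eliminating $q$ from (\ref{unit})
and (\ref{first}) gives
\begin{equation}\label{quad}
r^2(r^2+\delta-s)=E^2/\Phi^2 .
\end{equation}
This quadratic equation for $r^2$ has exactly one positive root:
\begin{equation}\label{R}
r^2=R(s):=\frac12\bigg[s-\delta+\sqrt{(\delta-s)^2+4E^2\frac{(1-\e^2s)^4}{(1-3\e^2s)^2}}\,\bigg].
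\end{equation}

Let us check that $s$ can serve as a parameter. If $r$ were constant on an interval, then $w=0$
there, and Theorem \ref{mean} would give $H=0$. But a level surface of $r$ has $H\neq0$: its
area element $|r|\sqrt{\delta+r^2}\,d\phi\,d\theta$ has logarithmic derivative
$1/r+r/(\delta+r^2)\neq0$ in the normal direction $\pa_r$. So $r'\neq0$ on a dense subset of
$I$. Differentiating (\ref{R}) in $t$ and cancelling $2r'$, we find that
\[
r=\frac{dR}{ds}\,r''
\]
on this subset, hence on all of $I$. Thus neither $dR/ds$ nor $r''$ vanishes. It follows that
$r'$ has at most one zero, and that $s'=2r'r''\neq0$ elsewhere.

Substituting $q=E/(r\Phi)$, $dt=dR/(2rr')$ and $r'=\pm\sqrt s$ into
$d\phi=q\,dt/(\delta+r^2)$, we obtain
\begin{equation}\label{phi}
\phi(s)=\pm\frac E2\int\frac{dR}{\sqrt s\,\Phi\,R(\delta+R)}
=\pm\frac{E}{2\delta}\int\frac{(1-\e^2s)^2}{\sqrt s\,(1-3\e^2s)}\,
\frac{d}{ds}\Big(\log\frac{R}{\delta+R}\Big)ds .
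\end{equation}
This proves the classification \cite[Theorem 3.2]{CS}, which we state together with its
converse.

\begin{thm}\label{class}
A connected rotational surface $X$ of spherical type (resp. hyperbolic type) in
$(\Omega,\tF)$ is BH-minimal only in the following cases, where $(\delta,\e)=(1,\e_1)$
(resp. $(-1,\e_2)$).

(a) Up to a change of parameters, $X$ is an open part of the totally geodesic plane
\[
(\cosh t,0,\sinh t\cos\theta,\sinh t\sin\theta)\qquad
\big(\text{resp. }(\cosh t\cosh\theta,\cosh t\sinh\theta,\sinh t,0)\big).
\]

(b) $X$ is the surface (\ref{surface}) with $r=\pm t/(\sqrt3\,\e)+c$ for a constant $c$.

(c) There is a constant $E\neq0$ such that, after removing at most one orbit $t=t_0$ (on which
$s=0$), each remaining piece of $X$ is parametrized by
\[
X(s,\theta)=P\big(r(s),\phi(s),\theta\big),\qquad r(s)^2=R(s),
\]
with $R$ and $\phi$ given by (\ref{R}) and (\ref{phi}). Here $s$ runs over a subinterval of
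$(0,1/(3\e^2))\cup(1/(3\e^2),1/\e^2)$ on which $dR/ds\neq0$.

Conversely, all these surfaces, with any $E\neq0$ in (c), are BH-minimal where they lie in
$\Omega$.
\end{thm}

\begin{proof}
Only the converse remains, and it suffices to verify (\ref{first}) and $r'\neq0$. In (a) and
(b) we have $q=0$ and $\Phi=0$ respectively, and $r'\neq0$. In (c), define $t$ by
$dt=dr/\sqrt s$, so that $r'^2=s>0$. Then (\ref{phi}) says that $q=\pm E/(r\Phi)$, so
$rq\Phi$ is constant. Moreover (\ref{quad}) becomes (\ref{unit}), so $t$ is the arc length.
\end{proof}

\begin{rem}
Case (c) gives nontrivial examples of both types whenever $\Omega\neq\emptyset$, that is,
whenever $|\e_1|<1$. Indeed, $d\Phi/ds=-\e^2(1+3\e^2s)/(1-\e^2s)^3<0$, so differentiating
(\ref{quad}) in $s$ shows that $dR/ds>0$ on $(0,1/(3\e^2))$. As $(s,E)\to(0,0)$, we have
$R\to(1-\delta)/2$ and $\|\tW\|^2\to\e_1^2$, so the surface lies in $\Omega$ for small $s$ and
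$E$. It is not minimal for $\tth$, because $2Hw=\dv W=(\e E/r)(1/\Phi)'\neq0$.

The assumption $\bar\e\neq0$ was never used. Hence Theorem \ref{class} also holds for the
spherical type when $\e_2=0$, and for the hyperbolic type when $\e_1=0$.
\end{rem}

\end{document}
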